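\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\B{\mathbb{B}}
\def\one{\mathbf{1}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cW{\mathcal{W}}
\def\BL{\mathrm{BL}}
\def\Lip{\mathrm{Lip}}
\def\Law{\mathrm{Law}}
\def\loss{\mathrm{loss}}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}

\begin{document}

\title{Exact coarse Ricci curvature and existence of continuous-time pure jump processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Villemonais bounded from below the coarse Ricci curvature of non-explosive finite particle systems with finite jump rates. We prove that this bound is an equality, even for infinite jump rates and infinitely many particles. If each particle moves in a space whose closed balls are compact, finiteness of the bound already implies that the process exists and is unique. On a general Polish space, we give a necessary and sufficient condition for existence. We also treat jump perturbations of general Markov processes and compute the curvature of several models.
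\end{abstract}

\section{Introduction}

Throughout, $(E,d)$ is a complete separable metric space with at least two points. Take $N\in\{1,2,\ldots\}\cup\{\infty\}$, positive weights $w_i$ and a reference configuration $o\in E^N$. Our particle systems live in
\[
S=\Big\{x\in E^N:\ \sum_i w_i\,d(x_i,o_i)<\infty\Big\},\qquad d(x,y)=\sum_i w_i\,d(x_i,y_i),
\]
which is again complete and separable. We put $d_i=w_id$ and write $x^{i,v}$ for the configuration $x$ with its $i$-th coordinate replaced by $v$. On the space $\BL$ of bounded Lipschitz functions on $S$, consider the operator
\[
\cL f(x)=\sum_i\int_E\big(f(x^{i,v})-f(x)\big)\,F_i(x,dv)=\int_S\big(f(u)-f(x)\big)\,q(x,du).
\]
The $F_i(x,\cdot)$ are non-negative, possibly infinite, measures on $E\setminus\{x_i\}$ depending measurably on $x$, and $q(x,\cdot)$ is the sum of their images under $v\mapsto x^{i,v}$. Our only standing assumption is the one that gives a meaning to $\cL$:
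\begin{equation}\label{eq:H}
V(x):=\int_S \big(1\wedge d(x,u)\big)\,q(x,du)<\infty,\quad\forall x\in S.
\end{equation}
The coarse Ricci curvature \cite{Ollivier,Joulin} of a Markov process on $S$ with transition function $(P_t)$ is the supremum $\sigma$ of the real numbers $\theta$ for which
\[
\cW_d\big(P_t(x,\cdot),P_t(y,\cdot)\big)\le e^{-\theta t}d(x,y),\quad\forall t\geq0,\ \forall x,y\in S,
\]
where $\cW_d$ is the Wasserstein distance and $\sup\emptyset=-\infty$.

Villemonais \cite[Theorem~2.1]{Villemonais} studied the case where $N<\infty$, $w_i=1/N$, the measures $F_i$ are finite with a finite first moment, and the process does not explode. By means of a coupling operator he proved that $\sigma\ge\kappa$, where $\kappa$, recalled in~\eqref{eq:kappa}, is computed from transport problems between the jump measures of single particles. He noticed that equality holds for birth and death processes. Equality was later obtained on locally finite graphs, by M\"unch and Wojciechowski~\cite{MW} for reversible chains and the graph distance, together with non-explosion, and by Cheng, Li and Wu~\cite{CLW} for positive recurrent chains and general costs. On more general spaces, Veysseire~\cite{Veysseire} deduces contraction from the short time behavior of the semigroup, and Lim and Teoh~\cite{LimTeoh} characterize it through the generator of a Feller semigroup on a locally compact space. In these two works the semigroup is given, whereas we start from the jump measures.

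\medskip
Section~\ref{sec:main} contains the main result. It states that $\sigma=\kappa$ under~\eqref{eq:H} alone, and that the condition $\kappa>-\infty$ determines the process uniquely. If the closed balls of $E$ are compact, this condition also implies that the process exists. This includes $N=\infty$, where $S$ is in general not locally compact. For other spaces $E$, existence is equivalent to a Lipschitz version of Reuter's criterion~\cite{Reuter}. Earlier constructions based on Lipschitz or coupling estimates can be found in \cite[Chapter~I]{Liggett} and \cite[Chapter~13]{Chen} for infinite particle systems, and in~\cite{Kolokoltsov} for L\'evy-type operators on $\R^n$. Here the jump measures may be unbounded and discontinuous, and the condition $\kappa>-\infty$ is necessary for the curvature to be finite.

\medskip
In Section~\ref{sec:pert}, we add the jumps of $\cL$ to a Markov process with curvature $\sigma_0$. We prove the bound $\sigma\ge\sigma_0+\kappa$ that was expected in \cite[Remark~4]{Villemonais}, in a stronger pointwise form. This form is exact when the unperturbed process has no jumps and the jump measures are continuous in a suitable sense.

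Section~\ref{sec:models} is devoted to the interacting agents of~\cite{Villemonais} (Subsection~\ref{sec:agents}), to infinite spin systems (Subsection~\ref{sec:spins}) and to a fragmentation process with immigration (Subsection~\ref{sec:frag}).

\section{Definitions and main result}\label{sec:main}

\subsection{Definitions and reminders}

For finite non-negative measures $\mu,\nu$ of equal mass, $\cW_d(\mu,\nu)\in[0,\infty]$ is the minimum of $\int d\,d\pi$ over the measures $\pi$ with marginals $\mu$ and $\nu$. By Kantorovich duality \cite[Theorem~5.10]{Villani},
\begin{equation}\label{eq:KR}
\cW_d(\mu,\nu)=\sup\{\mu(f)-\nu(f):\ f\text{ bounded and $1$-Lipschitz}\}.
\end{equation}

A \emph{Hunt process} is a strong Markov process $X$ on $S$, defined for all times and all starting points, with a Borel transition function and c\`adl\`ag paths, which is quasi-left-continuous: if stopping times $\tau_n$ increase to $\tau$, then $X_{\tau_n}\to X_\tau$ almost surely on $\{\tau<\infty\}$. A \emph{process generated by $\cL$} is a Hunt process such that
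\begin{equation}\label{eq:gen}
\lim_{t\downarrow0}\frac{P_tf(x)-f(x)}{t}=\cL f(x),\quad\forall x\in S,\ \forall f\in\BL.
\end{equation}
This covers the setting of~\cite{Villemonais}. Indeed, a non-explosive jump process with finite rates is a Hunt process, and~\eqref{eq:gen} follows from the first jump decomposition
\[
P_tf(x)-f(x)=\int_0^te^{-sq(x,S)}\int_S\big(P_{t-s}f(u)-f(x)\big)\,q(x,du)\,ds.
\]

The next definitions, like that of $J_d^{x,y}$ below, are written on $E$ and will be used on $S$ as well. Let $\cM_x$ be the set of non-negative measures $m$ on $E\setminus\{x\}$ that integrate $1\wedge d(x,\cdot)$. A \emph{jump coupling} of $m_1\in\cM_x$ and $m_2\in\cM_y$ is a non-negative measure $\Pi$ on $E^2\setminus\{(x,y)\}$ whose first marginal equals $m_1$ on $E\setminus\{x\}$ and whose second marginal equals $m_2$ on $E\setminus\{y\}$. We set
\[
\omega(u,v)=1\wedge d(x,u)+1\wedge d(y,v),\qquad c(u,v)=d(u,v)-d(x,y).
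\]
The function $\omega$ is $\Pi$-integrable and $c\ge-(1\vee d(x,y))\,\omega$, so the cost $\int c\,d\Pi$ is well defined in $(-\infty,\infty]$. A \emph{coupling operator} of $\cL$ is an operator
\[
\cL^cf(x,y)=\int\big(f(u,v)-f(x,y)\big)\,\Pi_{x,y}(du,dv),
\]
where $\Pi_{x,y}$ is a jump coupling of $q(x,\cdot)$ and $q(y,\cdot)$ that depends measurably on $(x,y)\in S^2$.

\subsection{Main result}

Call $f$ \emph{admissible} for $(x,y)$ if it is bounded, $1$-Lipschitz and $f(x)-f(y)=d(x,y)$. For $m_1\in\cM_x$ and $m_2\in\cM_y$, let
\begin{equation}\label{eq:J}
J_d^{x,y}(m_1,m_2)=\sup_{f\text{ admissible}}\ \int\big(f-f(x)\big)\,dm_1-\int\big(f-f(y)\big)\,dm_2 .
\end{equation}
This dual expression is modelled on \cite[Theorem~2.1]{MW}. Proposition~\ref{prop:primal} shows that, on finite measures, it is the function $J_d^{x,y}$ of~\cite{Villemonais}. For $x,y\in S$, we define
\begin{equation}\label{eq:kappa}
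\cJ(x,y)=\sum_iw_i\,J_d^{x_i,y_i}\big(F_i(x,\cdot),F_i(y,\cdot)\big),\qquad
\kappa=-\sup_{x\ne y}\frac{\cJ(x,y)}{d(x,y)},
\end{equation}
and $K=\max(-\kappa,0)$. The series is well defined in $(-\infty,\infty]$ by Proposition~\ref{prop:sum}.

\begin{thm}\label{thm:main}
Let $1\le N\le\infty$ and assume~\eqref{eq:H}.
\begin{enumerate}[(i)]
\item There is a coupling operator with $\cL^cd=\cJ$, and every coupling operator satisfies $\cL^cd\ge\cJ$.
\item Any process generated by $\cL$ has coarse Ricci curvature
\[
\sigma=\kappa .
\]
If $\kappa>-\infty$, then moreover, for all $x,y\in S$,
\begin{equation}\label{eq:deriv}
\lim_{t\downarrow0}\frac{\cW_d(P_t(x,\cdot),P_t(y,\cdot))-d(x,y)}{t}=\cJ(x,y).
\end{equation}
\item Assume that $\kappa>-\infty$ and fix $\lambda>K$. There is at most one process generated by $\cL$, up to equality in law. It exists if and only if
\begin{equation}\label{eq:R}
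f\in\BL\text{ and }\cL f=\lambda f\quad\Longrightarrow\quad f=0.
\end{equation}
\item Assume that $\kappa>-\infty$. The process exists if the closed balls of $E$ are compact. It also exists, for any $E$, if $V$ is bounded on bounded sets.
\end{enumerate}
\end{thm}

The proof is given in Subsection~\ref{sec:proof}. We first show that the hypotheses cannot be dropped.

\begin{exa}
Condition~\eqref{eq:R} may fail on a general Polish space. Let $N=1$, let $E=\{1,2,\ldots\}$ carry the trivial distance $\one_{x\neq y}$, and let $q(x,\cdot)=x^2\delta_{x+1}$. For $x\ne y$, an admissible function is maximal at $x$ and minimal at $y$, so $\kappa\ge0$. Yet $f(x)=\prod_{k\ge x}k^2/(k^2+\lambda)$ is a non-zero solution of $\cL f=\lambda f$ in $\BL$.
\end{exa}

As for~\eqref{eq:H}, the next proposition says that the case $N=1$ of Theorem~\ref{thm:main} covers every Hunt process whose pointwise generator is defined on all of $\BL$.

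\begin{prop}
Let $(P_t)$ be a transition function and $x\in S$. If the limit in~\eqref{eq:gen} exists in $\R$ for all $f\in\BL$, then it equals $\int(f-f(x))\,dm$ for some $m\in\cM_x$.
\end{prop}

\begin{proof}
Put $\nu_n=nP_{1/n}(x,\cdot)$ and $\rho=1\wedge d(x,\cdot)$. For $f\in\BL$, the function $\rho f$ is in $\BL$ and vanishes at $x$, so $\nu_n(\rho f)$ converges. On a complete separable metric space, finite non-negative measures whose integrals converge on $\BL$ converge weakly \cite[Theorem~3.2]{HSWZ}. Let $\gamma$ be the weak limit of $\rho\nu_n$. For $\psi\in L^\infty(0,1)$, the sequence $\int_0^1\psi(s)\,\nu_n(\rho>s)\,ds=\nu_n(\int_0^\rho\psi)$ converges too. By the Vitali--Hahn--Saks theorem,
\[
\gamma(\rho<\eta)\le\sup_n\nu_n(\rho\wedge\eta)=\sup_n\int_0^\eta\nu_n(\rho>s)\,ds\xrightarrow[\eta\to0]{}0 .
\]
Thus $\gamma(\{x\})=0$. Since $(f-f(x))/\rho$ is bounded and continuous on $S\setminus\{x\}$, we can take $m=\gamma/\rho$.
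\end{proof}

\subsection{Some properties of $J_d^{x,y}$}

\begin{prop}\label{prop:primal}
Let $m_1\in\cM_x$ and $m_2\in\cM_y$. As $\Pi$ runs over their jump couplings, the finite measures $\omega\Pi$ form a weakly compact set, on which the cost is lower semicontinuous, and
\[
J_d^{x,y}(m_1,m_2)=\min_\Pi\int c\,d\Pi .
\]
If $m_1$ and $m_2$ are finite, this number equals
\begin{equation}\label{eq:Jold}
\cW_d\big(m_1+m_2(E)\delta_x,\,m_2+m_1(E)\delta_y\big)-\big(m_1(E)+m_2(E)\big)d(x,y).
\end{equation}
\end{prop}

\begin{proof}
Write $J=J_d^{x,y}(m_1,m_2)$, and $\langle f\rangle$ for the difference of integrals in~\eqref{eq:J}. If $f$ is admissible, then $\langle f\rangle=\int(f(u)-f(v)-d(x,y))\,\Pi(du,dv)$. Hence $J\le\inf_\Pi\int c\,d\Pi$.

\medskip\noindent\textit{Step 1: finite measures.}
Let $M=m_1(E)+m_2(E)$ and let $J'$ be the number~\eqref{eq:Jold}. An optimal plan in~\eqref{eq:Jold}, deprived of its atom at $(x,y)$, is a jump coupling of cost $J'$. So it suffices to prove that $J'\le J$. By~\eqref{eq:KR},
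\[
J'=\sup_g\ \langle g\rangle-M\eps_g,\qquad\eps_g:=d(x,y)-g(x)+g(y)\ge0,
\]
over bounded $1$-Lipschitz functions $g$. Given $g$, set $f=\max\big(g,\,g(x)+\eps_g-d(x,\cdot)\big)$. Then $g\le f\le g+\eps_g$, $f(x)=g(x)+\eps_g$ and $f(y)=g(y)$. Therefore $f$ is admissible and $\langle f\rangle\ge\langle g\rangle-M\eps_g$.

\medskip\noindent\textit{Step 2: general measures.}
For $r\in(0,1)$, let $m_1^r$ and $m_2^r$ be the restrictions of $m_1$ and $m_2$ to $\{d(x,\cdot)>r\}$ and $\{d(y,\cdot)>r\}$, and let
\begin{equation}\label{eq:er}
e_r=\int d(x,\cdot)\,d(m_1-m_1^r)+\int d(y,\cdot)\,d(m_2-m_2^r)\xrightarrow[r\to0]{}0 .
\end{equation}
From~\eqref{eq:J}, $J_d^{x,y}(m_1^r,m_2^r)\le J+e_r$. Adding $(m_1-m_1^r)\otimes\delta_y+\delta_x\otimes(m_2-m_2^r)$ to the coupling given by Step~1, we get a jump coupling of cost at most $J+2e_r$. So $J=\inf_\Pi\int c\,d\Pi$.

\medskip\noindent\textit{Step 3: compactness.}
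All the measures $\omega\Pi$ have the same mass. The measures $m_1,m_2$ are finite outside any ball centered at $x$, respectively $y$. Choosing compact subsets of dyadic annuli, we find for each $\eps>0$ a compact set $C\ni x,y$ with $(m_1+m_2)(E\setminus C)\le\eps$. Then $(\omega\Pi)(E^2\setminus C^2)\le2\eps$, so the family is tight. Moreover $(\omega\Pi)(\omega<r)\le e_r$, so limit points do not charge $(x,y)$. The first marginal condition is equivalent to
\[
\int\frac{f(u)-f(x)}{\omega(u,v)}\,(\omega\Pi)(du,dv)=\int\big(f-f(x)\big)\,dm_1
\]
for all bounded Lipschitz $f$. The integrand on the left is bounded and continuous off $(x,y)$, so this condition passes to weak limits, as does the second one. Finally, $c/\omega$ is continuous and bounded below off $(x,y)$. This gives lower semicontinuity, and the infimum is attained.
\end{proof}

The next result explains why nothing is lost by coupling the particles one at a time.

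\begin{prop}\label{prop:sum}
The negative parts of the terms of the series in~\eqref{eq:kappa} are summable, and
\begin{equation}\label{eq:dual}
\cJ(x,y)=\sup\{\cL f(x)-\cL f(y):\ f:S\to\R\text{ admissible for }(x,y)\}.
\end{equation}
\end{prop}

\begin{proof}
Choose $f_i:E\to\R$ admissible for $(x_i,y_i)$, with $f_i=d(\cdot,y_i)\wedge d(x_i,y_i)$ for all but finitely many $i$. Then $f(u)=\sum_iw_if_i(u_i)$ is admissible for $(x,y)$. The series defining $\cL f(x)-\cL f(y)$ converges absolutely, and its $i$-th term is $w_i$ times the expression maximized in~\eqref{eq:J}, evaluated at $f_i$. This proves the first assertion and the inequality $\le$ in~\eqref{eq:dual}.

Conversely, let $f$ be admissible for $(x,y)$, fix $i$ and set $g(v)=f(x^{i,v})-f(x)+d_i(x_i,y_i)$. Since $d(x^{i,v},y^{i,v})=d(x,y)-d_i(x_i,y_i)$, we have
\[
g(v)\le f(y^{i,v})-f(y),\quad\forall v\in E.
\]
In particular $g(y_i)\le0$. As $g$ is $1$-Lipschitz for $d_i$ and $g(x_i)=d_i(x_i,y_i)$, this forces $g(y_i)=0$, so $g/w_i$ is admissible for $(x_i,y_i)$. The $i$-th term of $\cL f(x)-\cL f(y)$ is thus at most
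\[
\int\big(g-g(x_i)\big)\,dF_i(x,\cdot)-\int\big(g-g(y_i)\big)\,dF_i(y,\cdot)\le w_iJ_d^{x_i,y_i}\big(F_i(x,\cdot),F_i(y,\cdot)\big).\qedhere
\]
\end{proof}

We now relate $\cJ$ to a family of flat norms. For $\ell>0$ and $\xi\in\BL^*$, put
\[
\cC_\ell=\{f:\ |f|\le1,\ \Lip(f)\le\ell\},\qquad\|\xi\|_\ell=\sup_{f\in\cC_\ell}\xi(f),\qquad\|\xi\|=\|\xi\|_1 .
\]
These norms are equivalent:
\begin{equation}\label{eq:equiv}
\|\xi\|_\ell\le\|\xi\|_{\ell'}\le(\ell'/\ell)\,\|\xi\|_\ell\quad\text{if }\ell\le\ell'.
\end{equation}
Let $\B$ be the closed linear span of the Dirac masses in $\BL^*$. This separable Banach space is studied in~\cite{HilleWorm}. We use the following standard facts.
\begin{itemize}
\item The dual of $\B$ is $\BL$, a functional being identified with its values on Dirac masses.
\item Finite measures belong to $\B$. The probability measures form a closed convex subset, on which the norm metrizes weak convergence \cite[Theorem~11.3.3 and Corollary~11.5.5]{Dudley}.
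\item Every sequence in $\cC_\ell$ has a pointwise convergent subsequence, and each $\xi\in\B$ is continuous along it. In particular, the supremum defining $\|\xi\|_\ell$ is attained.
\end{itemize}
Removing the small jumps shows that $\delta_x\cL:f\mapsto\cL f(x)$ is a norm limit of finite signed measures, hence belongs to $\B$. Testing it on $1\wedge d(x,\cdot)$ gives the first inequality in
\begin{equation}\label{eq:V}
V(x)\le\|\delta_x\cL\|\le2V(x).
\end{equation}

Given finite non-negative measures $\mu,\nu$ on $S$, a \emph{partial plan} is a non-negative measure $\pi$ on $S^2$ with marginals $\pi_1\le\mu$ and $\pi_2\le\nu$. We set $\loss(\pi)=(\mu-\pi_1)(S)+(\nu-\pi_2)(S)$ and note that, for integrable $f$,
\begin{equation}\label{eq:split}
(\mu-\nu)(f)=\int\big(f(x)-f(y)\big)\,\pi(dx,dy)+(\mu-\pi_1)(f)-(\nu-\pi_2)(f).
\end{equation}
The first assertion of the next lemma is known, see for instance~\cite{PiccoliRossi}.

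\begin{lem}\label{lem:flat}
We have $\|\mu-\nu\|_\ell=\min_\pi\{\ell\int d\,d\pi+\loss(\pi)\}$. Assume that $\pi$ attains this minimum, that $f\in\cC_\ell$ attains the norm and that $(\mu+\nu)(V)<\infty$. Then
\[
(\mu-\nu)(\cL f)\le\int\big(\cL f(x)-\cL f(y)\big)\,\pi(dx,dy),
\]
and $\cL f(x)-\cL f(y)\le\ell\cJ(x,y)$ for $\pi$-almost all $(x,y)$.
\end{lem}

\begin{proof}
By~\eqref{eq:split}, the norm is at most the value of any partial plan. Add to $(S,2\wedge\ell d)$ a point $\partial$ at distance $1$ from all others. By~\eqref{eq:KR}, $\|\mu-\nu\|_\ell$ is the Wasserstein distance between $\mu+\nu(S)\delta_\partial$ and $\nu+\mu(S)\delta_\partial$. The restriction of an optimal plan to $\{(x,y)\in S^2:\ell d(x,y)<2\}$ is a partial plan with this value.

For optimal $\pi$ and $f$, equality in~\eqref{eq:split} forces $f(x)-f(y)=\ell d(x,y)$ $\pi$-a.e., $f=1$ $(\mu-\pi_1)$-a.e.\ and $f=-1$ $(\nu-\pi_2)$-a.e. Now $\cL f\le0$ on $\{f=1\}$ and $\cL f\ge0$ on $\{f=-1\}$. It remains to apply~\eqref{eq:split} to $\cL f$, and~\eqref{eq:dual} to $f/\ell$.
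\end{proof}

\subsection{Proof of the main result}\label{sec:proof}

\noindent\textit{Step 1: the coupling operator.}
By Proposition~\ref{prop:sum}, and Proposition~\ref{prop:primal} applied on $S$, $\cJ(x,y)$ is the least cost of a jump coupling of $q(x,\cdot)$ and $q(y,\cdot)$. So (i) only requires a measurable choice of minimizers. Consider the triples $(x,y,\gamma)$ such that $\gamma=\omega\Pi$ for one of these jump couplings $\Pi$. They form a Borel set, since they are characterized by $\gamma(\{(x,y)\})=0$, by the identities
\[
\int\one_B(u)\frac{1\wedge d(x,u)}{\omega(u,v)}\,\gamma(du,dv)=\int_B\big(1\wedge d(x,u)\big)\,q(x,du)
\]
for $B$ in a countable generating algebra, and by their analogues for $y$. Its sections at fixed $(x,y)$ are non-empty and compact. The arctangent of the cost is a Borel function, lower semicontinuous on each section. Under these conditions a Borel selection of minimizers exists \cite[Corollary~1]{BrownPurves}. This proves (i). We neither claim nor use that $\cL^c$ generates a process.

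\medskip\noindent\textit{Step 2: two properties of any process generated by $\cL$.}
If $f$ is admissible for $(x,y)$, then $P_tf(x)-P_tf(y)=d(x,y)+t(\cL f(x)-\cL f(y))+o(t)$. By~\eqref{eq:KR} and~\eqref{eq:dual},
\begin{equation}\label{eq:liminf}
\liminf_{t\downarrow0}\frac{\cW_d(P_t(x,\cdot),P_t(y,\cdot))-d(x,y)}{t}\ge\cJ(x,y).
\end{equation}
In particular $\sigma\le\kappa$. Next we show that, for $\lambda>0$ and $f,g\in\BL$,
\begin{equation}\label{eq:res}
\lambda f-\cL f=g\quad\Longrightarrow\quad f=\int_0^\infty e^{-\lambda t}P_tg\,dt .
\end{equation}
The convergence in~\eqref{eq:gen} is not uniform, so we use a maximal stopping time, in the spirit of~\cite{Veysseire}. Fix $\eps>0$ and consider the bounded process
\[
Z_t=e^{-\lambda t}f(X_t)+\int_0^te^{-\lambda s}\big(g(X_s)+\eps\big)\,ds,\quad t\in[0,\infty].
\]
For all $y$ we have $\E_yZ_t=f(y)+\eps t+o(t)$. Let $h(y)$ be the largest number of the form $1/k$, $k\geq 1$ an integer, with $\E_yZ_{1/k}\ge f(y)$. The function $h$ is Borel and positive.

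Fix $x$ and let $\mathcal T$ be the set of stopping times $\tau\le\infty$ with $\E_xZ_\tau\ge f(x)$. It contains $0$. It is stable under increasing limits by quasi-left-continuity, and under $\tau\mapsto\tau+h(X_\tau)$ by the strong Markov property. Start from $\tau_1=0$ and choose $\tau_{n+1}\ge\tau_n$ in $\mathcal T$ with
\[
\E_xe^{-\tau_{n+1}}\le\inf\{\E_xe^{-\tau}:\ \tau\in\mathcal T,\ \tau\ge\tau_n\}+1/n .
\]
The limit $\tau_\infty$ is in $\mathcal T$, and no larger element of $\mathcal T$ has a smaller value of $\E_xe^{-\tau}$. Comparing it with $\tau_\infty+h(X_{\tau_\infty})$ gives $\tau_\infty=\infty$ almost surely. Thus $f(x)\le\E_xZ_\infty$. Letting $\eps\to0$ and arguing likewise with $(-f,-g)$ proves~\eqref{eq:res}. The case $g=0$ shows that~\eqref{eq:R} is necessary for existence.

\medskip\noindent\textit{Step 3: construction of a semigroup.}
In Steps 3 and 4, we assume that $\kappa>-\infty$ and that~\eqref{eq:R} holds for some $\lambda>K$. For a finitely supported signed measure $\mu$, define $A\mu\in\B$ by $(A\mu)(f)=\mu(\cL f)$. Let $\ell>0$ and $h>0$ with $hK<1$. Take $f$ and $\pi$ optimal in Lemma~\ref{lem:flat} for the positive and negative parts of $\mu$. Since $\cJ\le-\kappa d$,
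\begin{equation}\label{eq:diss}
\begin{split}
\|\mu-hA\mu\|_\ell&\ge\mu(f)-h\mu(\cL f)\\
&\ge\ell(1+h\kappa)\int d\,d\pi+\loss(\pi)\ \ge\ \|\mu\|_{\ell(1+h\kappa)} .
\end{split}
\end{equation}
With~\eqref{eq:equiv}, this gives $\|\mu-hA\mu\|\ge(1-hK)\|\mu\|$, which means that $A-K$ is dissipative on $\B$. A function $f\in\BL=\B^*$ annihilates the range of $\lambda-A$ exactly when $\cL f=\lambda f$. By~\eqref{eq:R}, this range is dense. The Lumer--Phillips theorem \cite[Theorem~II.3.15]{EngelNagel} then shows that the closure $\bar A$ generates a strongly continuous semigroup $(U_t)$ on $\B$. Inequality~\eqref{eq:diss} extends to $\bar A$. Iterating it in the formula $U_t\xi=\lim_n(1-\frac tn\bar A)^{-n}\xi$, we obtain
\[
\|U_t\xi\|_{\ell e^{\kappa t}}\le\|\xi\|_\ell,\quad\forall\xi\in\B,\ \forall\ell>0 .
\]
Set $P_tf(x)=(U_t\delta_x)(f)$. Taking $\xi=\delta_x$ and $\xi=\delta_x-\delta_y$, and using that $\ell$ is arbitrary, we get
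\begin{equation}\label{eq:lip}
\|P_tf\|_\infty\le\|f\|_\infty,\qquad\Lip(P_tf)\le e^{-\kappa t}\Lip(f),\quad\forall f\in\BL.
\end{equation}
Since $\cL1=0$, we have $P_t1=1$. Applying the first bound to $f+\|f\|_\infty$ gives $P_tf\le\sup f$. Hence no $f\in\BL$ separates $U_t\delta_x$ from the closed convex set of probability measures, and so $P_t(x,\cdot):=U_t\delta_x$ is a probability measure. It is weakly continuous in $t$ and in $x$.

By density, $\xi(P_tf)=(U_t\xi)(f)$ for all $\xi\in\B$. This gives the Chapman--Kolmogorov equation. Since $\delta_x$ is in the domain of $A$, it also shows that $t\mapsto P_tf(x)$ is of class $C^1$, with
\begin{equation}\label{eq:back}
\frac{d}{dt}P_tf(x)=(U_tA\delta_x)(f)=\cL P_tf(x).
\end{equation}
In particular~\eqref{eq:gen} holds. Similarly, for $\beta>K$ and $g\in\BL$, the function $R_\beta g=\int_0^\infty e^{-\beta t}P_tg\,dt$ satisfies $\xi(R_\beta g)=((\beta-\bar A)^{-1}\xi)(g)$. Choosing $\xi=(\beta-A)\delta_x$ and using~\eqref{eq:lip},
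\begin{equation}\label{eq:res2}
(\beta-\cL)R_\beta g=g,\qquad\Lip(R_\beta g)\le\frac{\Lip(g)}{\beta-K}.
\end{equation}

\medskip\noindent\textit{Step 4: construction of a Hunt process.}
Fix $x$ and let $Y$ be a Markov process with transition function $(P_t)$ started from $x$. As $S$ need not be locally compact, the main point is to keep $Y$ in compact sets. Let $\eps>0$. By density of the range, there is a signed measure $\mu$, carried by a finite set $S_0\ni x$, with $\|\delta_x-(\lambda-A)\mu\|\le\eps$. Put $g=1\wedge d(\cdot,S_0)$. For $n\ge1$, the map $f\mapsto nR_{\lambda+n}(g\vee f)$ preserves $\{f\in\cC_1:f\ge0\}$ by~\eqref{eq:res2}, and is a strict contraction for the uniform norm. Its fixed point $f_n$ satisfies
\[
(\lambda-\cL)f_n=n(g-f_n)_+,\qquad f_n\ge nR_{\lambda+n}g .
\]
The function $(g-f_n)_+$ vanishes on $S_0$, so that
\[
f_n(x)=\big(\delta_x-(\lambda-A)\mu\big)(f_n)\le\eps .
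\]
By~\eqref{eq:R} and~\eqref{eq:res2}, $f_n=R_\lambda(n(g-f_n)_+)$. Hence $e^{-\lambda t}f_n(Y_t)$ is a non-negative supermartingale. Since $\liminf_nf_n\ge g$ pointwise, the maximal inequality and Fatou's lemma yield
\[
\P\big(\exists t\in[0,T]\cap\Q,\ d(Y_t,S_0)>\eta\big)\le e^{\lambda T}\eps/\eta,\quad\forall\eta\in(0,1).
\]
Given $\delta>0$, apply this with $\eta=2^{-k}$ and $\eps=4^{-k}e^{-\lambda T}\delta$ to get finite sets $S_k$, $k\ge1$. The set $\bigcap_k\{d(\cdot,S_k)\le2^{-k}\}$ is closed and totally bounded, hence compact. With probability at least $1-\delta$, it contains $Y_t$ for all $t\in[0,T]\cap\Q$.

The rest is classical. Consider the functions $\varphi=R_n(1\wedge d(\cdot,z))$, for integers $n>K$ and $z$ in a countable dense set. They are continuous and separate points. The bounded supermartingales $e^{-nt}\varphi(Y_t)$ have one-sided limits along the rationals. By compactness, so does $Y$. Its right limits form a c\`adl\`ag modification, because $Y$ is right-continuous in probability. This modification is strong Markov, since $P_t$ preserves bounded continuous functions. It solves the martingale problem for the pairs of bounded continuous functions $(R_ng,\,nR_ng-g)$, $g\in\BL$, $n>K$, whose first components separate probability measures. Any c\`adl\`ag solution of such a problem is quasi-left-continuous \cite[Theorem~4.3.12]{EthierKurtz}. We have obtained a process generated by $\cL$.

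\medskip\noindent\textit{Step 5: proof of (ii) and (iii).}
If $\kappa=-\infty$, then $\sigma=\kappa$ by Step~2. Assume that $\kappa>-\infty$. Steps 2 to 4 show that existence is equivalent to~\eqref{eq:R}. If a process generated by $\cL$ has transition function $(P'_t)$, then~\eqref{eq:res} and~\eqref{eq:res2} show that the right-continuous functions $t\mapsto P'_tg(x)$ and $t\mapsto P_tg(x)$ have the same Laplace transform on $(K,\infty)$. So $P'=P$, which proves (iii). From~\eqref{eq:lip} and~\eqref{eq:KR} we get $\sigma\ge\kappa$, hence $\sigma=\kappa$.

To prove~\eqref{eq:deriv}, let $\Pi$ be an optimal jump coupling of $q(x,\cdot)$ and $q(y,\cdot)$. Fix $r\in(0,1)$, define $e_r$ by~\eqref{eq:er}, and put $C=\Pi(\omega\ge r)<\infty$. Let $f$ be bounded and $1$-Lipschitz, and $\Delta_t=P_tf(x)-P_tf(y)$. By~\eqref{eq:back},
\[
\Delta_t'=\int\big(P_tf(u)-P_tf(v)-\Delta_t\big)\,\Pi(du,dv).
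\]
The integrand is at most $e^{Kt}\omega$ on $\{\omega<r\}$, and at most $e^{Kt}d(u,v)-\Delta_t$ elsewhere. Also $\int_{\omega\ge r}d\,d\Pi\le Cd(x,y)+\cJ(x,y)+e_r$. Therefore
\[
\Delta'_t\le ae^{Kt}-C\Delta_t,\qquad a:=Cd(x,y)+\cJ(x,y)+2e_r\ge0 .
\]
It follows that $\Delta_t\le e^{-Ct}d(x,y)+ate^{Kt}$, uniformly in $f$. The upper limit of the quotient in~\eqref{eq:deriv} is thus at most $\cJ(x,y)+2e_r$. We let $r\to0$ and conclude with~\eqref{eq:liminf}.

\medskip\noindent\textit{Step 6: proof of (iv) when $V$ is bounded on bounded sets.}
For $z\in S$ and $a>0$, let $g_{z,a}=d(\cdot,z)\wedge a$. We have the following form of the Laplacian comparison of~\cite{MW}:
\begin{equation}\label{eq:comp}
\cL g_{z,a}(x)\le\cL g_{z,a}(z)+Kg_{z,a}(x),\quad\forall x\in S.
\end{equation}
Indeed, $g_{z,a}$ is admissible for $(x,z)$ if $d(x,z)\le a$. Otherwise it is maximal at $x$ and the left side is non-positive. For $a=1$, we get $V(z)\ge\cL g_{z,1}(x)-Kd(x,z)$. As $z\to x$, the right side tends to $V(x)$ by dominated convergence. So $V$ is lower semicontinuous.

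Suppose that~\eqref{eq:R} fails. Then $\cL f=\lambda f$ for some $f\in\BL$ with $|f|\le1$ and $\{f>0\}\ne\emptyset$. Baire's theorem, applied in this open set, provides $p\in S$, $r>0$ and $M<\infty$ such that
\[
f(p)>0,\qquad V(z)\le M\ \text{ whenever }d(z,p)\le4r .
\]
For $R\ge1$, define
\[
\phi(s)=1-(1-s/R)_+^2=\frac2{R^2}\int_0^R(s\wedge a)\,da,\qquad g=\phi(d(\cdot,p)).
\]
Integrating~\eqref{eq:comp} gives $\cL g\le\cL g(p)+Kg$. As $\cL g(p)\to0$ when $R\to\infty$, we can fix $R$ with $\cL g(p)\le\eta:=\lambda f(p)/2$. The function $h=f-g$ then satisfies $\cL h\ge\lambda h-\eta$. Let $\Sigma=\{h\ge f(p)\}$, a closed set containing $p$. For $x\in\Sigma$ and $\rho=d(x,p)$, we have $f(p)\le1-\phi(\rho)$, and therefore
\begin{equation}\label{eq:Sigma}
\cL h(x)\ge\eta,\qquad f(x)>0,\qquad\rho<R,\qquad c_0:=\frac{2\sqrt{f(p)}}R\le\phi'(\rho)\le\frac2R .
\end{equation}

We will contradict the first inequality with Ekeland's principle~\cite{Ekeland}: if $\psi$ is upper semicontinuous and bounded above on a complete metric space, then for any point $x_0$ and any $\eps>0$ there is $x$ with $\psi(x)\ge\psi(x_0)$ and $\psi\le\psi(x)+\eps d(x,\cdot)$. Apply it to $h$, from a point $x_0\in\Sigma$ with $h(x_0)\ge\sup h-\eps$. We get $x\in\Sigma$ with $h-h(x)\le\eps(1\wedge d(x,\cdot))$, whence $\eta\le\cL h(x)\le\eps V(x)$. If $V$ is bounded on bounded sets, this is false for small $\eps$.

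\medskip\noindent\textit{Step 7: proof of (iv) when the closed balls of $E$ are compact.}
We keep the notation of Step~6. If $N<\infty$, then $h$ attains its maximum in $\Sigma$, where $\cL h\le0$, contradicting~\eqref{eq:Sigma}. Let $N=\infty$ and define a $1$-Lipschitz map $\Phi:S\to\ell^1$ by
\[
\Phi_i(u)=r\wedge d_i(u_i,p_i).
\]
If $x^n\in\Sigma$ and $\Phi(x^n)$ converges in $\ell^1$, then the tails $\sum_{i>k}\Phi_i(x^n)$ are small uniformly in $n$. Once below $r$, they equal $\sum_{i>k}d_i(x_i^n,p_i)$. As each coordinate stays in a compact set, $(x^n)$ has a convergent subsequence. Consequently $\Phi(\Sigma)$ is closed, and the bounded function
\[
\zeta\in\Phi(\Sigma)\longmapsto\max\{h(u):u\in\Sigma,\ \Phi(u)=\zeta\}+\eps\sum_i\zeta_i
\]
is well defined and upper semicontinuous. Ekeland's principle and the identity $|s|+s=2s_+$ give $x\in\Sigma$ such that
\begin{equation}\label{eq:eke}
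h(u)-h(x)\le2\eps\Psi(u),\qquad\Psi(u):=\sum_i\big(\Phi_i(x)-\Phi_i(u)\big)_+ ,
\end{equation}
for all $u\in\Sigma$. This also holds outside $\Sigma$, where $h(u)<h(x)$.

It remains to bound $\int\Psi\,dq(x,\cdot)$ without any bound on $V(x)$. Let $\rho=d(x,p)$. Go through the indices $i$ with $d_i(x_i,p_i)\le2r$ in increasing order, and close a group each time the sum of these distances over the current group exceeds $2r$. This splits these indices into at most $k_0=1+R/(2r)$ groups, the last one possibly empty or infinite, and the sum over each group is at most $4r$.

For a group $I$, let $z$ agree with $x$ on $I$ and with $p$ elsewhere. Then $V(z)\le M$ and $d(x,z)+d(z,p)=\rho$. Set
\[
\psi_I(u)=\phi(\rho)+\phi'(\rho)\big(g_{z,R}(u)-g_{z,R}(x)\big)-g(u).
\]
We have $\psi_I(x)=0$. With $s=d(u,p)\wedge R$, the triangle inequality gives $g_{z,R}(u)-g_{z,R}(x)\ge s-\rho$, so that
\begin{equation}\label{eq:psi}
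\psi_I(u)\ge\phi(\rho)+\phi'(\rho)(s-\rho)-\phi(s)=(s-\rho)^2/R^2\ge0 .
\end{equation}
By~\eqref{eq:comp}, $\cL g_{z,R}(x)\le R(M+K)$. Also $-\cL g(x)=\cL h(x)-\lambda f(x)\le\cL h(x)$. Hence
\begin{equation}\label{eq:Lpsi}
\int\psi_I(u)\,q(x,du)=\cL\psi_I(x)\le2(M+K)+\cL h(x).
\end{equation}

Now let $u=x^{i,v}$ with $\Psi(u)>0$, and put $\delta=\rho-d(u,p)\ge\Psi(u)$. If $i$ belongs to a group $I$, then $d(u,z)\ge d(x,z)$ for the corresponding $z$, and so $\psi_I(u)\ge\phi(\rho)-\phi(\rho-\delta)\ge c_0\delta$. If $i$ belongs to no group, then $d_i(x_i,p_i)>2r$ while $d_i(v,p_i)<r$. Thus $\delta>r$, and~\eqref{eq:psi} gives $\psi_I(u)\ge r\delta/R^2$ for every $I$. We conclude that $\Psi\le C_0\sum_I\psi_I$ holds $q(x,\cdot)$-a.e., where $C_0=\max(1/c_0,R^2/r)$. Combining this with~\eqref{eq:eke} and~\eqref{eq:Lpsi},
\[
\cL h(x)\le2\eps C_0k_0\big(2(M+K)+\cL h(x)\big).
\]
The constants do not depend on $\eps$ or $x$. For small $\eps$ we get $\cL h(x)<\eta$, contradicting~\eqref{eq:Sigma}. So~\eqref{eq:R} holds, and Theorem~\ref{thm:main} is proved.\qed

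\section{Markov processes perturbed by jumps}\label{sec:pert}

Let $(Q_t)$ be any Markov transition function on $S$ with coarse Ricci curvature $\sigma_0>-\infty$, such that $Q_t(x,\cdot)\to\delta_x$ weakly as $t\to0$. Its generator $\cG$ is defined as follows: $\cG f=g$ means that $f,g\in\BL$ and $Q_tf-f=\int_0^tQ_sg\,ds$ for all $t$. A \emph{solution of the martingale problem for $\cG+\cL$} is a c\`adl\`ag process $X$ with $\int_0^tV(X_s)\,ds<\infty$ almost surely for all $t$, such that
\[
f(X_t)-\int_0^t(\cG f+\cL f)(X_s)\,ds
\]
is a local martingale for every $f$ in the domain of $\cG$. We set
\[
H(x,y)=\limsup_{t\downarrow0}\frac{\cW_d(Q_t(x,\cdot),Q_t(y,\cdot))-d(x,y)}t\le-\sigma_0\,d(x,y),
\]
and agree that $H+\cJ=-\infty$ wherever $H=-\infty$. The following theorem is proved at the end of the section.

\begin{thm}\label{thm:pert}
\begin{enumerate}[(i)]
\item Let $\theta\in\R$ satisfy $H+\cJ\le-\theta d$. If $\kappa>-\infty$, one can take $\theta=\sigma_0+\kappa$. Any two solutions $X,Y$ of the martingale problem for $\cG+\cL$ satisfy
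\[
\cW_d\big(\Law(X_t),\Law(Y_t)\big)\le e^{-\theta t}\,\cW_d\big(\Law(X_0),\Law(Y_0)\big),\quad\forall t\ge0 .
\]
\item Let a Markov process $X$ solve this martingale problem from every starting point. Assume that, for all $x\in S$ and $r>0$, as $t\to0$,
\begin{equation}\label{eq:local}
\int_{d(x,u)>r}d(x,u)\,Q_t(x,du)=o(t)\quad\text{and}\quad\E_x\|\delta_{X_t}\cL-\delta_x\cL\|\to0 .
\end{equation}
Then its coarse Ricci curvature is
\[
\sigma=-\sup_{x\ne y}\frac{H(x,y)+\cJ(x,y)}{d(x,y)} .
\]
\end{enumerate}
\end{thm}

Two obstacles to (i) are pointed out in \cite[Remark~4]{Villemonais}: a sum of coupling operators might not generate a process, and $d$ might not belong to its domain. Our proof uses no coupled process. As in Alfonsi, Corbetta and Jourdain~\cite{ACJ}, who treat bounded rates on $\R^n$, we differentiate a transport distance by means of an optimal potential. Killing and the flat norms remove the need for bounds on the rates or on the moments.

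\begin{rem}
With $Q_t$ equal to the identity, (i) applies to the martingale problem for $\cL$. When $\kappa>-\infty$, the process of Theorem~\ref{thm:main} solves this problem as soon as $\int_0^tV(X_s)\,ds<\infty$ almost surely for all $t$. Indeed, for $f\in\BL$ and $h\le1$, the process $\frac1h\int_0^hP_sf(X_t)\,ds-\int_0^t\frac{P_hf-f}h(X_s)\,ds$ is a martingale, and $|P_hf-f|\le C_fhV$ by~\eqref{eq:back}. It suffices to stop when $\int_0^tV(X_s)\,ds$ reaches $n$ and to let $h\to0$.
\end{rem}

\begin{exa}
As in \cite[Example~1]{Villemonais}, let $E=\R$, $N<\infty$, and let $(Q_t)$ describe independent Ornstein--Uhlenbeck particles with drift $-bx_i$. The laws $Q_t(x,\cdot)$ and $Q_t(y,\cdot)$ differ by the translation $e^{-bt}(x-y)$, so $H=-bd$. If the measures $F_i(x,\cdot)$ have bounded mass and are weakly continuous in $x$, then~\eqref{eq:local} holds and the curvature is exactly $b+\kappa$.
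\end{exa}

\begin{proof}[Proof of Theorem~\ref{thm:pert}]
The formula $(\xi Q_t)(f)=\xi(Q_tf)$ defines a strongly continuous semigroup on $\B$, as one checks on Dirac masses, and
\begin{equation}\label{eq:Qflat}
\|\xi Q_t\|_{\ell}\le\|\xi\|_{\ell e^{-\sigma_0t}} .
\end{equation}

\noindent\textit{Step 1: Duhamel's formula for a killed process.}
Let $\eps>0$. Put $Z_t=\exp(-\eps\int_0^tV(X_s)\,ds)$ and $\mu_t(f)=\E[Z_tf(X_t)]$. Then
\begin{equation}\label{eq:killed}
\eps\int_0^t\mu_s(V)\,ds=1-\E Z_t\xrightarrow[\eps\to0]{}0 .
\end{equation}
By~\eqref{eq:V} and the separability of $\B$, the Bochner integral $\Lambda_s=\int(\delta_x\cL-\eps V(x)\delta_x)\,\mu_s(dx)$ exists for almost all $s$, and $\Lambda\in L^1(\R_+;\B)$.

Let $g\in\BL$ and $\beta>\max(-\sigma_0,0)$. The function $f=\int_0^\infty e^{-\beta t}Q_tg\,dt$ satisfies $\cG f=\beta f-g$. By integration by parts, $Z_tf(X_t)-\int_0^tZ_s(\cG f+\cL f-\eps Vf)(X_s)\,ds$ is a local martingale. It is bounded on bounded time intervals, because $\int_0^\infty Z_sV(X_s)\,ds\le1/\eps$. Hence
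\[
\mu_t(f)=\mu_0(f)+\int_0^t\big(\mu_s(\beta f-g)+\Lambda_s(f)\big)\,ds,
\]
which implies $\int_0^\infty e^{-\beta t}\mu_t(g)\,dt=\mu_0(f)+\int_0^\infty e^{-\beta t}\Lambda_t(f)\,dt$. By uniqueness of Laplace transforms and right-continuity,
\begin{equation}\label{eq:duhamel}
\mu_t=\mu_0Q_t+\int_0^t\Lambda_sQ_{t-s}\,ds .
\end{equation}

\noindent\textit{Step 2: proof of (i).}
Define $\nu_t$ and $\Lambda'_t$ in the same way from $Y$. Put $\xi_t=\mu_t-\nu_t$ and $\Gamma_t=\Lambda_t-\Lambda'_t$. Fix $\ell_0>0$, and let $\ell_t=\ell_0e^{\theta t}$ and $D(t)=\|\xi_t\|_{\ell_t}\le2$. By~\eqref{eq:duhamel},
\[
\xi_{s+h}=\xi_sQ_h+\int_s^{s+h}\Gamma_rQ_{s+h-r}\,dr .
\]
Together with~\eqref{eq:equiv} and~\eqref{eq:Qflat}, this shows that $D$ is continuous and that $D(s+h)-D(s)\le C\int_s^{s+h}(1+\|\Gamma_r\|)\,dr$ on bounded intervals. So $D$ is locally the sum of an absolutely continuous function and a non-increasing one. It is differentiable almost everywhere, and $D(t)-D(0)\le\int_0^tD'$.

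Let $s$ be a Lebesgue point of $\Gamma$ at which $D'(s)$ exists and $(\mu_s+\nu_s)(V)<\infty$. Then $\xi_{s+h}=\xi_sQ_h+h\Gamma_s+o(h)$ in $\B$. Choose $f_h\in\cC_{\ell_{s+h}}$ with $\xi_{s+h}(f_h)=D(s+h)$. Along a sequence $h\downarrow0$, $f_h$ converges pointwise to some $f\in\cC_{\ell_s}$, and $\xi_s(f)=D(s)$ by continuity. Along this sequence,
\[
D(s+h)=\xi_s(Q_hf_h)+h\Gamma_s(f)+o(h).
\]
Let $\pi$ be an optimal partial plan for $\|\mu_s-\nu_s\|_{\ell_s}$. Applying~\eqref{eq:split} to $Q_hf_h$ gives
\[
\frac{\xi_s(Q_hf_h)-D(s)}h\le\ell_s\int\frac{e^{\theta h}\cW_d(Q_h(x,\cdot),Q_h(y,\cdot))-d(x,y)}h\,\pi(dx,dy).
\]
For $h\le1$, the integrand is at most a constant times $d(x,y)$, which is $\pi$-integrable. Fatou's lemma and Lemma~\ref{lem:flat} therefore give
\[
D'(s)\le\int\big[\ell_s(H+\theta d)(x,y)+\cL f(x)-\cL f(y)\big]\,\pi(dx,dy)+\eps(\mu_s+\nu_s)(V).
\]
By the same lemma and the assumption on $\theta$, the bracket is non-positive $\pi$-a.e. We integrate in $s$ and let $\eps\to0$, using~\eqref{eq:killed}, to obtain
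\[
\E f(X_t)-\E f(Y_t)\le D(0)\le\ell_0\,\cW_d(\Law(X_0),\Law(Y_0)),\quad\forall f\in\cC_{\ell_t}.
\]
If $g$ is bounded and $1$-Lipschitz, then $\ell_tg\in\cC_{\ell_t}$ for $\ell_0$ small enough. So (i) follows from~\eqref{eq:KR}.

\medskip\noindent\textit{Step 3: proof of (ii).}
By (i), it suffices to show that $H(x,y)+\cJ(x,y)\le-\theta d(x,y)$ for every real $\theta\le\sigma$ and every pair with $H(x,y)>-\infty$. By~\eqref{eq:V} and~\eqref{eq:local}, $\E_xV(X_t)$ is bounded for small $t$. We can thus let $\eps\to0$ in~\eqref{eq:duhamel}, and a second use of~\eqref{eq:local} gives
\begin{equation}\label{eq:expand}
P_t(x,\cdot)=\delta_xQ_t+t\,\delta_x\cL+o(t)\quad\text{in }\B,
\end{equation}
where $(P_t)$ is the transition function of $X$. The same holds at $y$. Choose $t_n\downarrow0$ and bounded $1$-Lipschitz functions $f_n$, with $f_n(y)=0$, such that
\[
Q_{t_n}f_n(x)-Q_{t_n}f_n(y)=d(x,y)+t_nH(x,y)+o(t_n).
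\]
By~\eqref{eq:local}, $\int d(z,u)\,Q_t(z,du)\to0$ for all $z$, so $f_n(x)\to d(x,y)$.

Let $g$ be admissible for $(x,y)$ with $g(y)=0$, and let $\eta>0$. The functions $g_n=\max(g-\eta,\min(f_n,g+\eta))$ are $1$-Lipschitz and uniformly bounded. For large $n$, they agree with $f_n$ on the balls of radius $\eta/3$ around $x$ and $y$. For $z\in\{x,y\}$, we then have $|g_n-f_n|\le2d(z,\cdot)\one_{d(z,\cdot)>\eta/3}$, so that $Q_{t_n}(g_n-f_n)(z)=o(t_n)$. By~\eqref{eq:expand},
\begin{align*}
e^{-\theta t_n}d(x,y)&\ge P_{t_n}g_n(x)-P_{t_n}g_n(y)\\
&=d(x,y)+t_n\big(H(x,y)+\cL g_n(x)-\cL g_n(y)\big)+o(t_n).
\end{align*}
Finally, $|\cL g_n(z)-\cL g(z)|\le2\int(\eta\wedge d(z,u))\,q(z,du)$, which tends to $0$ with $\eta$. Letting $n\to\infty$ and then $\eta\to0$, we find $H(x,y)+\cL g(x)-\cL g(y)\le-\theta d(x,y)$. We conclude by~\eqref{eq:dual}.
\end{proof}

\section{Application to some models}\label{sec:models}

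\subsection{A model of interacting agents}\label{sec:agents}

Let $E$ be finite with the trivial distance, $2\le N<\infty$ and $w_i=1/N$. In the model of \cite[Section~3]{Villemonais}, an agent moves to $g\in E$ at rate $T/\#E+\varphi(z)$, where $z$ is the proportion of agents at $g$, $T\geq 0$ is the temperature and $\varphi:[0,1]\to\R_+$. For $\varphi(z)=z^2$, it is shown there that $\sigma\ge T-2+1/\#E$. The exact value below shows that the curvature is bounded away from $0$ by a positive constant, uniformly in $N$, if and only if $T>1/2$.

\begin{cor}
Assume that $\varphi$ is non-decreasing. Then
\[
\sigma=T+\min\Big[\sum_{g\in E}\varphi\Big(\frac{n_g}N\Big)-n_a\Delta_b-n_b\Delta_a-(N-1-n_a-n_b)(\Delta_a\vee\Delta_b)\Big],
\]
where the minimum is over $a\ne b$ in $E$ and non-negative integers $(n_g)_{g\in E}$ with sum $N-1$, and $\Delta_g=\varphi(\frac{n_g+1}N)-\varphi(\frac{n_g}N)$. In particular, for $\varphi(z)=z^2$,
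\[
\sigma=T-\frac12+\frac1{2N^2}\ \text{ if $N$ is odd},\qquad\sigma=T-\frac12+\frac2{N^2}\ \text{ if $N$ is even}.
\]
\end{cor}

\begin{proof}
If $d(x,y)=d(x,z)+d(z,y)$, a function admissible for $(x,y)$ is admissible for $(x,z)$ and $(z,y)$, so $\cJ(x,y)\le\cJ(x,z)+\cJ(z,y)$. We may therefore assume that $x$ and $y$ differ only in the first coordinate, with $x_1=a$ and $y_1=b$. Let $n_g$ count the other agents at $g$. The ratio $\cJ(x,y)/d(x,y)$ is the sum of the terms $J_d^{x_i,y_i}$. For $i=1$, every admissible function in~\eqref{eq:J} gives $-T-\sum_g\varphi(n_g/N)$. Another agent, located at $g$, contributes
\[
\sup_{f:E\to[0,1]}\Delta_a\big(f(a)-f(g)\big)-\Delta_b\big(f(b)-f(g)\big).
\]
This equals $\Delta_b$ if $g=a$, $\Delta_a$ if $g=b$, and $\Delta_a\vee\Delta_b$ otherwise. Theorem~\ref{thm:main} gives the first formula.

If $\varphi(z)=z^2$ and $n_a\ge n_b$, then $N^2$ times the bracket is
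\[
\Big(\sum_{g\ne a,b}n_g^2+(n_a-n_b)^2\Big)-2n_a(N-1-n_a)-(N-1).
\]
The first term is non-negative, and at least $1$ if $N-1$ is odd. Hence the choice $n_a=\lceil\frac{N-1}2\rceil$, $n_b=\lfloor\frac{N-1}2\rfloor$ minimizes the first two terms simultaneously, and gives the stated values.
\end{proof}

\subsection{Infinite spin systems}\label{sec:spins}

Let $E=\{0,1\}$, $N=\infty$, and let spin $i$ flip at a measurable rate $c_i(x)$, with $\sum_iw_ic_i(x)<\infty$ for all $x\in S$. Directly from~\eqref{eq:J},
\[
\kappa=\inf_{x\ne y}\frac{\sum_{i:x_i\ne y_i}w_i\big(c_i(x)+c_i(y)\big)-\sum_{i:x_i=y_i}w_i\,|c_i(x)-c_i(y)|}{\sum_{i:x_i\ne y_i}w_i}.
\]
By Theorem~\ref{thm:main}, if this number is finite, the spin system exists, is unique and has curvature $\kappa$.

Liggett's conditions~\cite{Liggett} ask for continuous, uniformly bounded rates with $M=\sup_i\sum_j\gamma_{ij}<\infty$, where $\gamma_{ii}=0$ and, for $j\ne i$, $\gamma_{ij}$ is the largest change in $c_i$ caused by flipping spin $j$. They imply $\kappa\ge-(M+1)$ for suitable weights. Indeed, starting from the row vector $v_i=2^{-i}$, the summable weights $w=\sum_{n\ge0}(M+1)^{-n}v\gamma^n$ satisfy $w\gamma\le(M+1)w$.

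Our condition also allows rates that are neither continuous nor uniformly bounded. Take $w_i=2^{-i}$ and $j(x)=\inf\{j\ge2:x_j=1\}$. Let $c_1(x)=\one_{j(x)<\infty}$ and $c_i(x)=2^{i-1}\one_{j(x)=i}$ for $i\ge2$. If $j(x)=j(y)$, the second sum in the numerator vanishes. If $j(x)<j(y)$, the first sum is at least $1/2$ and the second is at most $1/2$. So $\kappa\ge0$.

\subsection{Fragmentation with immigration}\label{sec:frag}

Let $N=1$, $w_1=1$, $E=[0,1]$ and $\alpha\in[0,1]$. Let $\nu_\pm$ be possibly infinite measures on $(0,1)$ with $a_\pm=\int z\,\nu_\pm(dz)<\infty$, and
\begin{align*}
\cL f(x)={}&\one_{x>0}\,x^{-\alpha}\int\big(f(x-zx)-f(x)\big)\,\nu_-(dz)\\
&+\int\big(f(x+z(1-x))-f(x)\big)\,\nu_+(dz).
\end{align*}
For $\alpha>0$, the jumps may accumulate in finite time even when $\nu_\pm$ are finite. We can write $\cL f(x)=\int_0^1f'(t)\,G_x(t)\,dt$, with $G_x(t)=q(x,(t,1])$ for $t>x$ and $G_x(t)=-q(x,[0,t))$ for $t<x$. Let $x>y$. Then $G_x\ge G_y$ outside $[y,x]$, while admissible functions satisfy $f'=1$ on $[y,x]$ and $f'\le1$ elsewhere. The supremum in~\eqref{eq:dual} is thus attained at the identity, whose image under $\cL$ is $a_+(1-x)-a_-x^{1-\alpha}\one_{x>0}$. By Theorem~\ref{thm:main}, $\cL$ generates a unique process, and
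\[
\sigma=a_++(1-\alpha)\,a_- .
\]

\begin{rem}
The existence part of Theorem~\ref{thm:main} does not extend to the setting of Theorem~\ref{thm:pert}. Take $\alpha=1$, $\nu_+=0$ and $a_-=2$ above, and let $(Q_t)$ be the flow of $\dot x=1-x$. Then $\kappa=0$, $\sigma_0=1$ and $E$ is compact. For $f(x)=x^2$ we have $\cG f+\cL f\le0$, so a solution of the martingale problem started from $0$ must stay at $0$. But $f(x)=x$ gives $(\cG f+\cL f)(0)=1$. Hence there is no such solution.
\end{rem}

\end{document}
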